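\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\G}{\mathcal G}
\newcommand{\Y}{\mathcal Y}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\U}{\mathfrak U}
\newcommand{\bu}{\mathsf u}
\newcommand{\En}{\mathsf E}
\newcommand{\D}{\mathrm d}
\newcommand{\Ld}{L^2_{\rm div}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
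\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Hidden noise in measure-valued solutions\\ of the stochastic Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the limits in law of energy-admissible solutions to the stochastic incompressible Euler equations, and of vanishing viscosity sequences, for a \emph{nonlinear multiplicative} noise of Nemytskii type. The martingale driving such a limit was known only through its cross variation with the given Wiener process. We show that it is a stochastic integral against a \emph{larger} Wiener process, with an integrand prescribed by a probability measure on Young measures. We then prove the converse: every object of this form is a limit of probabilistically strong, analytically weak solutions of the Euler equations. Under an algebraic condition on the noise, which in three dimensions always holds for a single Brownian motion, these solutions satisfy the energy inequality with probability tending to one. This gives a stochastic counterpart of the theorem of Sz\'ekelyhidi and Wiedemann. The additional noise does occur: from data converging strongly to a vortex sheet, one Brownian motion can generate in the limit an infinite-dimensional Wiener process independent of it.
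\end{abstract}

\tableofcontents

\section{Introduction}

We consider an incompressible fluid on the torus $\T^d$, $d\ge2$, under a random force that depends on the local velocity:
\begin{equation}\label{eq}
\D u+\big[\Div(u\otimes u)+\nabla p\big]\D t=\varepsilon\Delta u\,\D t+\G(u)\,\D W,\qquad \Div u=0 .
\end{equation}
Here $W$ is a cylindrical Wiener process and $\G(u)(x)=\Phi(x)+G(u(x))$, with $G$ Lipschitz. The case $\varepsilon=0$ is the Euler system and $\varepsilon>0$ is the Navier--Stokes system.

The deterministic theory of measure-valued solutions rests on three theorems. DiPerna \& Majda \cite{DM} showed that vanishing viscosity sequences generate such solutions. Brenier, De Lellis \& Sz\'ekelyhidi \cite{BDS} proved weak-strong uniqueness for them. Finally, Sz\'ekelyhidi \& Wiedemann \cite{SW}, building on \cite{DS1,DS2}, proved that every admissible measure-valued solution is generated by admissible weak solutions whose initial data converge strongly. The third theorem shows that the definition omits no constraint obeyed by weak solutions. (For the recent construction of admissible weak solutions from arbitrary data, see \cite{Adm}.)

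The first two theorems have stochastic versions. For additive noise we refer to Kim \cite{Kim}, Breit \& Moyo \cite{BM} and Hofmanov\'a, Zhu \& Zhu \cite{HZZ}. Gess \& Lasarzik \cite{GL} construct such solutions on a prescribed stochastic basis, for additive and transport noise. Nonlinear Nemytskii noise was treated by Chaudhary \& Koley \cite{CK}, who could not identify the limit of the stochastic integrals $\int\G(u_\varepsilon)\,\D W$. Their definition therefore contains an unspecified martingale, of which only the cross variation with processes driven by $W$ is prescribed. This suffices for weak-strong uniqueness, but it leaves open which equation the limit solves. To our knowledge the third theorem has no stochastic version, even for additive noise. Convex integration for the stochastic Euler equations has dealt with additive, linear and transport noise; see for instance \cite{HZZ,LLZ,HLP,BBM}.

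Our first aim is to identify the martingale. The natural guess is the integral against $W$ of the average of $\G$ under the Young measure, and this guess is false. It\^o integrals are not continuous under weak convergence in time: $\int_0^t\sqrt2\cos(ns)\,\D W$ converges in law to a Brownian motion independent of $W$. If $G$ is affine, the momentum equation prevents the large scales of $\G(u_n)$ from oscillating in time. If $G$ is nonlinear it does not, because the spatial distribution of the values of $u_n$ can change rapidly while its mean and its energy stay fixed. The state of the limit at time $t$ is therefore a family $(\sigma^\alpha_t)_{\alpha\in(0,1)}$ of spatial Young measures with a common mean and a common energy. We show in Theorem~\ref{thm:limit} that the martingale is
\begin{equation}\label{mart}
M(t)=\int_0^t\!\!\int_0^1P\G(\sigma^\alpha_s)\,\W(\D\alpha,\D s),
\end{equation}
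where $P$ is the Helmholtz projection, $\W$ is a white noise in $(\alpha,s)$, and $W$ is the integral of $\W$ over $\alpha$.

Our second and main aim is the converse, Theorem~\ref{thm:gen}. Every solution of this kind is a limit in law of exact weak solutions of the Euler system that are adapted to $W$ alone. Under the algebraic condition (R) below, these can be taken admissible up to stopping times which equal the final time with probability tending to one. The two theorems then give a necessary and sufficient condition for being a limit. The class so obtained is strictly smaller than that of \cite{CK} (Remark~\ref{rem:CK}) and strictly larger than the class of measure-valued solutions driven by $W$ (Theorem~\ref{thm:ex}).

Several ideas come from elsewhere. Formula \eqref{mart}, and its approximation by fast switching, are modelled on relaxed controls for a diffusion coefficient, as developed by El Karoui \& M\'el\'eard \cite{EM,Mel}. Here the role of the control is played by the microstructure of the fluid. Drawing auxiliary randomness from the fine structure of the driving noise is also a known device; compare \cite{BL}. Our convex integration step works with the volume fractions of freely streaming phases, a point of view close to \cite{Br}. The subsequent corrections are concentrated on small sets, as in \cite{BV}; we use this to keep them from disturbing the nonlinear noise coefficient.

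Section~\ref{sec:frame} contains the framework and the statements. Section~\ref{sec:limit} identifies the limit. Section~\ref{sec:ci} develops the convex integration, and Section~\ref{sec:gen} proves the converse. Section~\ref{sec:ex} contains the examples.

\section{Technical Framework and Main Results}\label{sec:frame}

\subsection{Analytic framework}

Fix $T>0$, $\T^d=\R^d/\Z^d$ and $s_0>d/2+2$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\T^d)$, for functions with values in any Hilbert space. The space $\Ld$ consists of the divergence-free fields, constants included. We denote by $P$ the orthogonal projection onto $\Ld$, and $Q=\mathrm{Id}-P$.

\subsubsection{Young measures}

Let $\mathcal F$ be the space of continuous functions $f(x,\xi)$ on $\T^d\times\R^d$ such that $f/(1+|\xi|^2)$ extends continuously to the sphere at infinity. The boundary values are denoted by $f^\infty$. Let $\Y$ be the set of positive linear functionals $\sigma$ on $\mathcal F$ with $\sigma(\varphi)=\int\varphi\,\D x$ for all $\varphi\in C(\T^d)$. These are the generalized Young measures of \cite{DM,AB}. They have the form
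\[
\sigma(f)=\int_{\T^d}\langle\nu_x;f(x,\cdot)\rangle\,\D x+\int_{\T^d\times\mathbb S^{d-1}}f^\infty\,\D\kappa ,
\]
with probability measures $\nu_x$ on $\R^d$ and a finite measure $\kappa\ge0$. With the weak-$*$ topology, $\Y$ is a convex, locally compact Polish space, and the sets $\{\sigma(|\xi|^2)\le C\}$ are compact. We fix a metric on it.

For $f=f(\xi)$, we write $\langle\sigma;f\rangle$ for the measure $\varphi\mapsto\sigma(\varphi f)$ on $\T^d$. If $f$ grows at most linearly, this is the $L^2$ function $\langle\nu_x;f\rangle$. A field $u\in L^2$ defines $\delta_u\in\Y$ by $\delta_u(f)=\int f(x,u(x))\,\D x$. The map $u\mapsto\delta_u$ is uniformly continuous on bounded subsets of $L^2$, because functions with $|\nabla_\xi f|\le C(1+|\xi|)$ are dense in $\mathcal F$. Moreover, $\delta_{u_n}\to\delta_u$ if and only if $u_n\to u$ strongly.

\subsection{Stochastic framework}

Filtrations satisfy the usual conditions. Let $W=(W_k)$ be a finite or countable family of independent Brownian motions, viewed as a cylindrical Wiener process on $\U=\ell^2$. Its paths are continuous in a Hilbert space $\U_0$ with a Hilbert--Schmidt embedding $\iota:\U\to\U_0$. Put $\GG=\ell^2(\R^d)$, so that $L^2(\T^d;\GG)$ is the space of Hilbert--Schmidt operators from $\U$ to $L^2$. We assume throughout that
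\begin{equation}\label{G}
\Phi\in L^2(\T^d;\GG),\qquad G:\R^d\to\GG\ \text{is Lipschitz},\qquad G^\infty(\xi)=\lim_{\lambda\to\infty}\frac{G(\lambda\xi)}{\lambda}\ \text{exists in }\GG .
\end{equation}
The last condition makes $\xi\cdot G_k$ and $|G|^2$ elements of $\mathcal F$. It holds, for example, if $G$ is the sum of a linear map and a bounded one. Some statements also use the following condition.

\begin{enumerate}
\item[(R)] For all $a,b\in\R^d$ there is a unit vector orthogonal to $a-b$ and to every $G_k(a)-G_k(b)$.
\end{enumerate}

Condition (R) holds if all but $d-2$ of the $G_k$ are scalar multiples of the identity. It thus covers additive and scalar linear noise in every dimension, and an arbitrary nonlinearity with one Brownian motion when $d=3$. It also holds if $d\ge3$ and all the $G_k$ point in one fixed direction.

For $\sigma\in\Y$ we define
\begin{gather*}
\bu(\sigma)=\langle\sigma;\xi\rangle,\qquad F(\sigma)=\langle\sigma;\xi\otimes\xi\rangle,\qquad \En(\sigma)=\sigma(|\xi|^2),\\
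\G(\sigma)=\Phi+\langle\sigma;G\rangle,\qquad A_k(\sigma)=2(\bu(\sigma),\Phi_k)+2\sigma(\xi\cdot G_k),
\end{gather*}
and two versions of the It\^o correction,
\begin{equation}\label{I}
I_-(\sigma)=\|P\G(\sigma)\|^2,\qquad
I_+(\sigma)=\|\Phi\|^2+2(\Phi,\langle\sigma;G\rangle)+\sigma(|G|^2)-\|Q\G(\sigma)\|^2 .
\end{equation}
We have $I_+-I_-=\sigma(|G|^2)-\|\langle\sigma;G\rangle\|^2\ge0$. For $\sigma=\delta_u$ we write $\G(u)$ and $A(u)$, and both corrections equal $\|P\G(u)\|^2$. Clearly
\begin{equation}\label{growth}
|A(\sigma)|_{\ell^2}+\|\G(\sigma)\|^2+I_+(\sigma)\le C\big(1+\En(\sigma)\big).
\end{equation}
By \eqref{G}, the range of $G(\xi)/(1+|\xi|)$ is relatively compact in $\GG$. It follows that $A:\Y\to\ell^2$ is continuous, and that $\bu$ and $\G$ are continuous for the weak topology of $L^2$ and for the norm of $H^{-1}$. In particular $I_+$ is upper semicontinuous. It is also concave.

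\subsection{Weak solutions of the Euler and Navier--Stokes systems}

\begin{Definition}\label{def:weak}
Let $\varepsilon\ge0$. A \emph{weak solution} of \eqref{eq}, on a stochastic basis carrying $W$, is an adapted process $u$ with paths in $C_w([0,T];\Ld)$ and a deterministic initial value, such that in $H^{-s_0}$
\[
u(t)=u(0)+\int_0^t\big[\varepsilon\Delta u-P\Div(u\otimes u)\big]\D s+\int_0^tP\G(u)\,\D W .
\]
It is \emph{admissible up to} a stopping time $\tau\le T$ if there is a nondecreasing process $D\ge0$ such that, almost surely, for a.e.\ $t<\tau$,
\begin{equation}\label{adm}
\|u(t)\|^2+D(t)=\|u(0)\|^2+\int_0^tA(u)\,\D W+\int_0^t\|P\G(u)\|^2\,\D s .
\end{equation}
A sequence $(u_n)$ is \emph{admissible} if $u_n$ is admissible up to $\tau_n$ and $\p(\tau_n=T)\to1$.
\end{Definition}

The monotonicity of $D$ is the energy inequality between almost all pairs of times. Viscous dissipation is included in $D$. The finite energy weak martingale solutions of the Navier--Stokes system \cite{FG,CK} are admissible up to $T$.

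\subsection{Relaxed measure-valued solutions}

Let $\W$ be a cylindrical Wiener process on $L^2(0,1;\U)$. For a family of operators $\Gamma^\alpha_s$ on $\U$, we write $\int_0^t\int_0^1\Gamma^\alpha_s\,\W(\D\alpha,\D s)$ for the It\^o integral of the operator $h\mapsto\int_0^1\Gamma^\alpha_sh(\alpha)\,\D\alpha$. The restriction of $\W$ to constant functions is a cylindrical Wiener process on $\U$, which we call $W$. If $\Gamma$ does not depend on $\alpha$, the integral equals $\int_0^t\Gamma\,\D W$.

\begin{Definition}\label{def:rel}
Let $\sigma_0\in\Y$ with $\bu(\sigma_0)\in\Ld$. A \emph{relaxed solution} with datum $\sigma_0$ consists of a stochastic basis carrying $\W$ and a $\Y$-valued process $\sigma^\alpha_t$, measurable for the product of the progressive $\sigma$-field and the Borel sets of $(0,1)$, with the following properties.
\begin{enumerate}[(a)]
\item There are an adapted process $v$ with paths in $C_w([0,T];\Ld)$ and a process $E$ with $\E\esssup_tE(t)^2<\infty$, such that $\bu(\sigma^\alpha_t)=v(t)$ and $\En(\sigma^\alpha_t)=E(t)$ for a.e.\ $(\omega,t,\alpha)$.
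\item Almost surely, for all $t$, with $M$ given by \eqref{mart},
\[
v(t)=\bu(\sigma_0)-\int_0^t\!\!\int_0^1P\Div F(\sigma^\alpha_s)\,\D\alpha\,\D s+M(t).
\]
\item There is an adapted, right-continuous, nondecreasing process $D\ge0$ such that, almost surely, for a.e.\ $t$,
\begin{equation}\label{relen}
E(t)+D(t)=\En(\sigma_0)+\int_0^t\!\!\int_0^1A(\sigma^\alpha_s)\,\W(\D\alpha,\D s)+\int_0^t\!\!\int_0^1I_+(\sigma^\alpha_s)\,\D\alpha\,\D s .
\end{equation}
\end{enumerate}
The solution is \emph{strongly dissipative} if (c) also holds with $I_-$ in place of $I_+$, for another process $D$.
\end{Definition}

\begin{Definition}\label{def:gen}
Weak solutions $u_n$, driven by $W_n$, \emph{generate} a relaxed solution if $\delta_{u_n(0)}\to\sigma_0$, the variables $\sup_t\|u_n(t)\|$ are bounded in probability, and
\[
\big(W_n,\,u_n,\,\Pi_n\big)\longrightarrow(W,\,v,\,\Pi)\quad\text{in law on }\ C([0,T];\U_0)\times C([0,T];H^{-1})\times\mathcal M_+([0,T]\times\Y).
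\]
Here $\Pi_n$ is the image of $\D t$ under $t\mapsto(t,\delta_{u_n(t)})$, and $\Pi$ is the image of $\D t\,\D\alpha$ under $(t,\alpha)\mapsto(t,\sigma^\alpha_t)$. The last factor carries the narrow topology.
\end{Definition}

In this situation the usual space-time Young measure of $(u_n)$ is $\V_t=\int_0^1\sigma^\alpha_t\,\D\alpha$. The martingale splits as
\begin{equation}\label{split}
M(t)=\int_0^tP\G(\V_s)\,\D W+\int_0^t\!\!\int_0^1P\big[\G(\sigma^\alpha_s)-\G(\V_s)\big]\,\W(\D\alpha,\D s).
\end{equation}
We call the last term the \emph{hidden noise}. It involves only the restriction of $\W$ to functions of zero mean in $\alpha$, which is independent of $W$. It vanishes if $G$ is affine, or if the oscillation part of $\V$ is a Dirac mass.

For $d=3$ and $\Phi=0$, formula \eqref{split} and the concavity of $I_+$ show that $\V$ satisfies the momentum equation, the energy inequality and the cross variation identity of \cite{CK}. (We read the projected term in their energy inequality as $\|Q\langle\V;G\rangle\|^2$, which is how it is used there.) The cross variation identity does not detect the hidden noise.

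\subsection{Statements of main results}

\begin{Theorem}[Identification of the limit]\label{thm:limit}
Let $\varepsilon_n\ge0$ and $\varepsilon_n\to0$. Let $(u_n)$ be an admissible sequence of weak solutions of \eqref{eq} with viscosities $\varepsilon_n$, on arbitrary stochastic bases, and suppose that $\delta_{u_n(0)}\to\sigma_0$. Then a subsequence generates a relaxed solution with datum $\sigma_0$.
\end{Theorem}

\begin{Theorem}[Generation by weak solutions]\label{thm:gen}
Let a relaxed solution be given. Let $\tilde W$ be a cylindrical Wiener process on $\U$, on any probability space, with its augmented filtration.
\begin{enumerate}[(i)]
\item There are weak solutions $u_n$ of the Euler system, driven by $\tilde W$, adapted to its filtration and with paths in $C([0,T];\Ld)$, which generate the relaxed solution.
\item If {\rm(R)} holds, or if the relaxed solution is strongly dissipative, the sequence $(u_n)$ can be chosen admissible.
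\end{enumerate}
In particular, if $\sigma_0=\delta_{u_0}$, then $u_n(0)\to u_0$ strongly in $L^2$.
\end{Theorem}

\begin{Corollary}[Characterization]
Assume {\rm(R)}. The limits in law, in the sense of Definition~\ref{def:gen}, of admissible sequences of weak solutions of the Euler system are exactly the relaxed solutions. Each of them, and in particular each vanishing viscosity limit, is generated by an admissible sequence of probabilistically strong solutions.
\end{Corollary}

The next theorem shows how large the hidden noise can be. Let $d=3$, and let $g\in C_c^\infty(\R)$ be even, with $g(1)=0$, $g(4/5)=1$ and $g(3/5)=-1$. Put
\[
u_0(x)=\sign(\sin2\pi x_2)\,e_1,\qquad c=\tfrac{12}{25},\qquad T=\tfrac1{4c},\qquad t_*(x)=\tfrac1c\dist\big(x_2,\tfrac12\Z\big).
\]

\begin{Theorem}[Creation of noise]\label{thm:ex}
Consider the Euler system with the noise $g(u_1)e_3\,\D W$, where $W$ is one real Brownian motion. Let $q_k\ge0$, $k\in\Z^2$, satisfy $\sum q_k=1/2$. There is an admissible sequence of weak solutions $u_n$, adapted to $W$, such that $u_n(0)\to u_0$ in $L^2$ and $(W,u_n)\to(W,v)$ in law, where
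\[
v(t,x)=\begin{cases}u_0(x),&t\le t_*(x),\\ \big[B(t,x')-B(t_*(x),x')\big]e_3,&t>t_*(x),\end{cases}\qquad x'=(x_1,x_2).
\]
Here $B$ is a centered Gaussian field with covariance $(t\wedge s)\sum_kq_k\cos2\pi k\cdot(x'-y')$, and $B$ is independent of $W$.
\end{Theorem}

\begin{Remark}[Scope]
As in \cite{SW}, the generating sequence solves the Euler system, and its data converge to the given datum without being equal to it. We do not claim that every relaxed solution is a vanishing viscosity limit.

Without (R), our necessary and sufficient conditions for admissible generation differ by $I_+-I_-$, and we do not know the optimal correction. In that case $I_+$ is not always attained. Indeed, let $\Phi=0$, let (R) fail for $a,b$, and let $u_n\in\Ld$ satisfy $\delta_{u_n}\to\sigma=\frac12(\delta_a+\delta_b)$. Up to errors vanishing in $L^2$, we have $u_n=\frac12(a+b)+\frac12\chi_n(a-b)$ with $\chi_n=\pm1$, $\chi_n\rightharpoonup0$ and $Q[\chi_n(a-b)]\to0$. The quantity $|\eta\cdot(a-b)|^2+\sum_k|\eta\cdot(G_k(a)-G_k(b))|^2$ has a positive lower bound on unit vectors $\eta$. By Plancherel's identity $\liminf\|Q\G(u_n)\|>0$, so $\limsup\|P\G(u_n)\|^2<I_+(\sigma)$.
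\end{Remark}

\section{Proof of Theorem~\ref{thm:limit}}\label{sec:limit}

\subsection{A priori bounds}

Put $\hat u_n=u_n\mathbf 1_{t<\tau_n}$ and define
\[
M_n=\int_0^\cdot P\G(\hat u_n)\,\D W_n,\qquad N_n=\int_0^\cdot A(\hat u_n)\,\D W_n,\qquad J_n=\int_0^\cdot\|P\G(\hat u_n)\|^2\,\D s .
\]
Let $K_n(t)=\|u_n(0)\|^2+\sup_{s\le t}|N_n(s)|+J_n(t)$. By \eqref{adm}, $\|\hat u_n(t)\|^2\le K_n(t)$ for a.e.\ $t$. After localization, \eqref{growth}, the Burkholder--Davis--Gundy inequality and Gronwall's lemma give
\begin{equation}\label{mom}
\sup_n\E K_n(T)^p<\infty\qquad\text{for all }p<\infty .
\end{equation}
By Kolmogorov's criterion, $M_n$ is bounded in probability in $C^{1/4}([0,T];L^2)$, and $N_n,J_n$ are bounded in probability in $C^{1/4}([0,T])$.

\subsection{Tightness and almost sure representation}

Let $\hat\Pi_n$ be defined from $\hat u_n$ as $\Pi_n$ is from $u_n$, and put
\[
D_n=\|u_n(0)\|^2+N_n+J_n-\|\hat u_n\|^2 .
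\]
The measure $\hat\Pi_n$ is carried by the compact set $\{\En\le K_n(T)\}$, so its laws are tight. On the event $\{\tau_n=T\}$, whose probability tends to one, we have $\hat\Pi_n=\Pi_n$, and $D_n$ agrees a.e.\ with a nondecreasing function with values in $[0,K_n(T)]$. Thus $D_n$ is tight in $L^1(0,T)$ by Helly's theorem. On the same event $\sup_t\|u_n\|^2\le K_n(T)$, and the equation bounds $u_n$ in probability in $C^{1/4}([0,T];H^{-s_0})$. Hence $u_n$ is tight in $C([0,T];H^{-1})$. Finally, $X_n=(W_n,M_n,N_n)$ is tight in $C([0,T];\mathfrak X)$, where $\mathfrak X=\U_0\times H^{-1}\times\R$.

All these spaces are Polish. By Skorokhod's theorem we may assume that, along a subsequence and on a new probability space,
\[
\big(X_n,J_n,u_n,D_n,\hat\Pi_n,K_n(T),\mathbf 1_{\tau_n=T}\big)\to\big(X,J,v,D',\Pi,K,1\big)\quad\text{a.s.}
\]
Write $X=(W,M,N)$. The function $D'$ is nonnegative and nondecreasing, and we take it right-continuous. We use the augmented filtration generated by the restrictions of $(X,J,v,D',\Pi)$ to $[0,t]$.

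The time marginal of $\Pi$ is $\D t$, so $\Pi=\D t\,\Pi_t(\D\sigma)$. For a.e.\ $t$ the measure $\Pi_t$ is the limit of its averages over $[t-1/m,t]$, so it has a predictable version. By \cite[Lemma 3.22]{Kal}, there is a Borel map $\mathsf S$ such that $\mathsf S(\pi,\cdot)$ has law $\pi$ under the Lebesgue measure on $(0,1)$, for each probability measure $\pi$ on $\Y$. Set $\sigma^\alpha_t=\mathsf S(\Pi_t,\alpha)$.

\subsection{Passing to the limit}

Almost surely the $\hat\Pi_n$ are carried by one compact set. Hence integrals of continuous functions over sets $[s,t]\times\Y$ converge.

Testing with $1\wedge\|\bu(\sigma)-v(t)\|_{H^{-1}}$ shows that $\bu(\sigma)=v(t)$ for $\Pi$-a.e.\ $(t,\sigma)$. Next, $\|\hat u_n\|^2$ converges \emph{strongly} in $L^1(0,T)$ to
\[
E=\En(\sigma_0)+N+J-D'\le K .
\]
So $\int1\wedge|\En(\sigma)-\varphi(t)|\,\D\Pi=\int_0^T1\wedge|E-\varphi|\,\D t$ for each continuous $\varphi$. Letting $\varphi\to E$ in $L^1$ gives $\En(\sigma)=E(t)$, $\Pi$-a.e. With \eqref{mom} this proves (a) of Definition~\ref{def:rel}.

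The momentum equation passes to the limit and gives the identity in (b), with the limit process $M$. Upper semicontinuity of $I_+$ gives
\[
J(t)-J(s)\le\int_s^t\!\!\int_0^1I_+(\sigma^\alpha_r)\,\D\alpha\,\D r\qquad(s<t).
\]
Therefore $D=D'+\int_0^\cdot\int_0^1I_+(\sigma^\alpha_r)\,\D\alpha\,\D r-J$ is nonnegative and nondecreasing. With this $D$, \eqref{relen} holds with $N$ in place of the stochastic integral.

It remains to represent $W$, $M$ and $N$ together. The map $\Gamma(\sigma)=(\iota,P\G(\sigma),A(\sigma))$ is continuous from $\Y$ into the Hilbert--Schmidt operators $\U\to\mathfrak X$. The process $X_n$ is a martingale with quadratic variation $\int_{[0,t]\times\Y}\Gamma\Gamma^*\,\D\hat\Pi_n$. We test the two corresponding martingale identities against bounded continuous functions of the past, and pass to the limit using \eqref{mom}. Thus $X$ is a continuous square integrable martingale with quadratic variation
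\[
\int_0^t\!\!\int_0^1\Gamma(\sigma^\alpha_s)\Gamma(\sigma^\alpha_s)^*\,\D\alpha\,\D s=\int_0^t\Psi_s\Psi_s^*\,\D s,\qquad\Psi_sh=\int_0^1\Gamma(\sigma^\alpha_s)h(\alpha)\,\D\alpha .
\]
Here $\Psi$ is a predictable process of Hilbert--Schmidt operators from $L^2(0,1;\U)$ to $\mathfrak X$. The representation theorem \cite[Theorem 8.2]{DZ} states that such a martingale equals $\int_0^\cdot\Psi\,\D\W$, for a cylindrical Wiener process $\W$ on an extension of the stochastic basis. The first component of this identity says that $W$ is the restriction of $\W$ to constants. The other two identify $M$ and $N$ with the integrals in \eqref{mart} and \eqref{relen}. \qed

\section{Convex Integration with Nonlinear Noise}\label{sec:ci}

In this section $\varepsilon=0$, and we fix a cylindrical Wiener process $W$ with its augmented filtration. A \emph{field} is an adapted process with paths in $C([0,T];L^2(\T^d;\R^d))$. All weak solutions in this section are fields. We write $o(1)$ for a sequence of processes that tends to zero uniformly on $[0,T]$, in probability.

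We use the following standard fact for continuous adapted Hilbert-valued processes:
\begin{equation}\label{gron}
y_n=f_n+\int_0^\cdot\Sigma_n\,\D W,\quad\|\Sigma_n\|\le C\|y_n\|,\quad f_n=o(1)\qquad\Longrightarrow\qquad y_n=o(1).
\end{equation}
To prove it, stop when $\|f_n\|$ exceeds a small level and apply Gronwall's lemma.

\subsection{Young processes and their residuals}A \emph{Young process} is an adapted family $\mu=(\mu_{t,x})$ of probability measures on $\R^d$ with the following property: almost surely, $t\mapsto\langle\mu_t;f\rangle$ is continuous into $L^1(\T^d)$ for every continuous $f$ of at most quadratic growth. It is a continuous path in $\Y$ without concentration part. By uniform integrability, $\bu(\mu)$ and $\G(\mu)$ are continuous in $L^2$. Its \emph{residual} is
\[
r[\mu](t)=\bu(\mu_t)-P\bu(\mu_0)+\int_0^tP\Div F(\mu_s)\,\D s-\int_0^tP\G(\mu_s)\,\D W .
\]
For a field $U$ we put $r[U]=r[\delta_U]$. Thus $U$ is a weak solution exactly when $r[U]=0$.

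A sequence $r_n$ is \emph{negligible} if
\[
r_n=z_n+\int_0^\cdot P\Div R_n\,\D s,\qquad\|z_n\|+\|R_n\|_{L^1}=o(1),
\]
where $z_n$ is a field and $R_n$ is a symmetric tensor, adapted and continuous in $L^1$. Equivalently, the infimum of $\E[1\wedge\sup_t(\|z\|+\|R\|_{L^1})]$ over all such decompositions of $r_n$ tends to zero. This infimum is subadditive, so diagonal arguments are available.

\begin{Lemma}\label{lem:neg}
Let $g_n$ and $\Gamma_n$ be continuous adapted processes with values in $H^{-1}(\T^d;\R^d)$ and $L^2(\T^d;\GG)$, respectively.
\begin{enumerate}[(a)]
\item If $\|g_n\|_{H^{-1}}=o(1)$, then $\int_0^\cdot Pg_n\,\D s$ is negligible.
\item If $\|\Gamma_n\|\le C$ and $\|\Gamma_n\|_{H^{-1}}=o(1)$, then $\int_0^\cdot P\Gamma_n\,\D W$ is negligible.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The spatial mean of $g_n$ contributes to $z_n$. The rest of $Pg_n$ equals $\Div(\nabla\psi_n+\nabla\psi_n^\top)$, where $\psi_n=\Delta^{-1}Pg_n$ is divergence free and $\|\nabla\psi_n\|=o(1)$.

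(b) Let $y_n$ be the integral, extended by zero to $t<0$. It is bounded in probability in $C^{1/4}([0,T];L^2)$, and $\|y_n\|_{H^{-1}}=o(1)$. For fixed $h>0$, the average
\[
y_n^h(t)=\frac1h\int_{t-h}^ty_n\,\D s=\int_0^t\frac{y_n(s)-y_n(s-h)}h\,\D s
\]
is negligible by (a). Also $\sup_t\|y_n-y_n^h\|\le h^{1/4}\|y_n\|_{C^{1/4}}$. Let $n\to\infty$ and then $h\to0$.
\end{proof}

\subsection{Realization of a Young process}

\begin{Proposition}\label{prop:real}
For every Young process $\mu$ there are fields $U_n$ such that
\begin{enumerate}[(i)]
\item $\dist_\Y(\delta_{U_n},\mu)=o(1)$;
\item $r[U_n]-r[\mu]$ is negligible;
\item if {\rm(R)} holds, then $\|Q\G(U_n)-Q\G(\mu)\|=o(1)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
\textbf{Step 1: reduction to finitely many phases.}
Take a finite continuous partition of unity $\varphi_0,\dots,\varphi_L$ on $\R^d$ and points $c_0,\dots,c_L$ as follows. We let $c_0=0$, with $\varphi_0$ supported in $\{|\xi|\ge N\}$. For $l\ge1$, $\varphi_l$ is supported within distance $1/N$ of $c_l$. Replace $\mu$ by $\sum_lp_l\delta_{c_l}$, where $p_l=\langle\mu;\varphi_l\rangle$.

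By Dini's theorem, $\sup_t\int\langle\mu_t;(|\xi|^2-N)^+\rangle\,\D x\to0$ almost surely. So, as $N\to\infty$, the new process converges to $\mu$ in $\Y$, the quantities $\bu$ and $\G$ converge in $L^2$, and $F$ converges in $L^1$, all uniformly in time. The same kind of convergence holds if we then mollify the $p_l$ in space and, with a one-sided kernel, in time. For this we put $p_l(t)=p_l(0)$ for $t<0$. Both operations preserve adaptedness and change the residual by a negligible amount.

Call $p=(p_l)$ a \emph{mixture} if it is adapted, smooth in $(t,x)$ with nonrandom bounds on every derivative, and takes values in the simplex $\{p_l\ge0,\ \sum p_l=1\}$. By a diagonal argument we may assume that $\mu=\sum_lp_l\delta_{c_l}$ for a mixture $p$.

\medskip\noindent\textbf{Step 2: separation of the phases.}
We claim that for each $\epsilon>0$ there is a mixture $\chi$ such that, for all $(\omega,t)$ and all $l$,
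\begin{gather}
\|\chi_l-p_l\|_{H^{-1}}+\|(\partial_t+c_l\cdot\nabla)(\chi_l-p_l)\|_{H^{-1}}\le\epsilon,\label{m1}\\
\Big\|\sum_lG(c_l)\cdot\nabla(\chi_l-p_l)\Big\|_{H^{-1}}\le\epsilon\quad\text{if (R) holds},\label{m2}\\
\int_{\T^d}\Theta(\chi)\,\D x\le\epsilon,\qquad\text{where }\Theta(\chi)=1-\sum_l\chi_l^2 .\label{m3}
\end{gather}
On the simplex, $\Theta$ is nonnegative and vanishes exactly at the vertices.

We first describe one move. Fix $i\ne j$ and a unit vector $\eta\perp c_i-c_j$. Under (R), take $\eta$ orthogonal to all $G_k(c_i)-G_k(c_j)$ as well. For large $\lambda$ choose $\eta_\lambda\in\Z^d$ with $|\eta_\lambda-\lambda\eta|\le\sqrt d$, and let $\phi=2\pi\eta_\lambda\cdot(x-tc_i)$. Define
\begin{equation}\label{move}
\chi_i=p_i+p_ip_j\sin\phi,\qquad\chi_j=p_j-p_ip_j\sin\phi,\qquad\chi_l=p_l\quad(l\ne i,j).
\end{equation}
This is again a mixture. The quantities $(\partial_t+c_i\cdot\nabla)\phi$ and $(\partial_t+c_j\cdot\nabla)\phi$ are constants that stay bounded as $\lambda\to\infty$. Under (R) so is $(G(c_i)-G(c_j))\cdot\nabla\phi$, as an element of $\ell^2$. Hence the functions in \eqref{m1} and \eqref{m2} have the form $a\sin\phi+b\cos\phi$, with $a,b$ bounded in $C^1$. Their $H^{-1}$ norms are $O(1/\lambda)$.

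For a polynomial $f$ on the simplex, let $(T_{ij}f)(p)$ be the average of $f(\chi)$ over $\phi\in[0,2\pi]$, with $\chi$ given by \eqref{move}. This is again a polynomial. Integration by parts gives, uniformly in $(\omega,t)$,
\begin{equation}\label{equi}
\int_{\T^d}f(\chi)\,\D x=\int_{\T^d}(T_{ij}f)(p)\,\D x+O(1/\lambda).
\end{equation}

Now list the pairs $(i,j)$ cyclically, and let $T_1,T_2,\dots$ be the corresponding operators. They are the transition operators of a Markov chain $p^{(m)}$ on the simplex. This chain is a bounded martingale, so it converges almost surely. A direct computation gives
\[
(T_{ij}\Theta)(p)=\Theta(p)-p_i^2p_j^2 .
\]
Thus the expectations of $(p_i^{(m)}p_j^{(m)})^2$ are summable along the steps that use the pair $(i,j)$. Every pair is used infinitely often, so the limit of the chain is a vertex. The polynomials $T_1\cdots T_m\Theta$ therefore decrease pointwise to zero, and by Dini's theorem the convergence is uniform.

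Fix $m$ with $T_1\cdots T_m\Theta\le\epsilon/2$, and apply the first $m$ moves in succession. At the $q$-th move choose $\lambda$ so large that the contributions to \eqref{m1} and \eqref{m2}, and the error in \eqref{equi} for $f=T_{q+1}\cdots T_m\Theta$, are at most $\epsilon/(2m)$. Summing over $q$ proves the claim.

\medskip\noindent\textbf{Step 3: the velocity.}
Put $U=\sum_l\chi_lc_l$ and let $\epsilon\to0$. For a continuous function $f$, the difference $f(x,U)-\sum_l\chi_lf(x,c_l)$ is a continuous function of $(x,\chi)$ that vanishes when $\chi$ is a vertex. By \eqref{m3} it tends to zero in $L^2$, uniformly in $(\omega,t)$. Together with \eqref{m1}, this gives (i) and $\|\G(U)-\G(\mu)\|_{H^{-1}}\to0$. Together with \eqref{m2}, it gives (iii).

Let $w=U-\bu(\mu)=\sum_l(\chi_l-p_l)c_l$ and $g_l=(\partial_t+c_l\cdot\nabla)(\chi_l-p_l)$. Since $\sum_l(\chi_l-p_l)=0$, we have $\Div w=\sum_lg_l$, so $\|Qw\|\to0$. Moreover
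\[
\partial_tw+\Div\sum_l(\chi_l-p_l)\,c_l\otimes c_l=\sum_lg_lc_l .
\]
Consequently
\begin{align*}
r[U]-r[\mu]={}&Qw+\int_0^\cdot P\sum_lg_lc_l\,\D s+\int_0^\cdot P\Div\Big(U\otimes U-\sum_l\chi_l\,c_l\otimes c_l\Big)\D s\\
&-\int_0^\cdot P\big[\G(U)-\G(\mu)\big]\D W .
\end{align*}
This is negligible by Lemma~\ref{lem:neg}.
\end{proof}

We record some consequences. By (i), $\En$ and $A$ converge uniformly in time, and $U_n$ and $\G(U_n)$ converge weakly, uniformly in time and against compact sets of test functions. Hence, for every field $Z$,
\begin{equation}\label{dist}
\|U_n-Z\|^2=\int_{\T^d}\langle\mu;|\xi-Z|^2\rangle\,\D x+o(1).
\end{equation}
Using $\|P\G(U_n)\|^2\ge2(\G(U_n),P\G(\mu))-\|P\G(\mu)\|^2$ in general, and (iii) with \eqref{I} under (R), we also get
\begin{equation}\label{ito}
\|P\G(U_n)\|^2\ge I_-(\mu)+o(1),\qquad\text{and}\qquad\|P\G(U_n)\|^2=I_+(\mu)+o(1)\ \text{ under (R)}.
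\end{equation}

\subsection{Correction of the momentum equation}

\begin{Proposition}\label{prop:exact}
Let $U_n$ be fields such that $\sup_t\|U_n\|$ is bounded in probability and $r[U_n]$ is negligible. Then there are weak solutions $u_n$ with $\|u_n-U_n\|=o(1)$.
\end{Proposition}

\begin{proof}
Call $(Z,S)$ a \emph{Reynolds pair} if $Z$ is a field, $S$ is a symmetric tensor, adapted and continuous in $L^1$, and $r[Z]=\int_0^\cdot P\Div S\,\D s$.

\medskip\noindent\textbf{Step 1.}
Write $r[U_n]=z_n+\int_0^\cdot P\Div R_n\,\D s$ as in the definition of negligibility. Solve in $L^2$ the Lipschitz equation
\[
y_n=-z_n+\int_0^\cdot P\big[\G(U_n+y_n)-\G(U_n)\big]\D W .
\]
By \eqref{gron}, $y_n=o(1)$. The field $Z_n=U_n+y_n$ satisfies
\[
Z_n=PU_n(0)-\int_0^\cdot P\Div(U_n\otimes U_n-R_n)\,\D s+\int_0^\cdot P\G(Z_n)\,\D W .
\]
So it forms a Reynolds pair with $S_n=R_n+Z_n\otimes Z_n-U_n\otimes U_n$, and $\|S_n\|_{L^1}=o(1)$.

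\medskip\noindent\textbf{Step 2.}
We show that for every Reynolds pair $(Z,S)$ there are Reynolds pairs $(Z'_m,S'_m)$ with
\begin{equation}\label{step}
\|S'_m\|_{L^1}=o(1),\qquad\|Z'_m-Z\|^2\le2d\,\|S\|_{L^1}+o(1).
\end{equation}
With $|S|$ the Euclidean norm, the matrix $\Sigma=|S|\,\mathrm{Id}-S$ is nonnegative and its trace is at most $2d|S|$. For $\Lambda\ge1$ put
\[
\mu^\Lambda=(1-\Lambda^{-2})\,\delta_Z+\Lambda^{-2}\,\mathcal N(Z,\Lambda^2\Sigma),
\]
where $\mathcal N$ is the Gaussian measure with the indicated mean and covariance. This is a Young process: for $f$ of quadratic growth, $\langle\mu^\Lambda;f\rangle$ is a continuous function of $(Z,S)$ bounded by $C(1+|Z|^2+|S|)$. We have
\[
\bu(\mu^\Lambda)=Z,\qquad F(\mu^\Lambda)=Z\otimes Z+|S|\,\mathrm{Id}-S,\qquad|\G(\mu^\Lambda)-\G(Z)|\le C\Lambda^{-1}|S|^{1/2}.
\]
Since $P\Div(|S|\,\mathrm{Id})=0$, it follows that
\[
r[\mu^\Lambda]=-\int_0^\cdot P\big[\G(\mu^\Lambda)-\G(Z)\big]\D W ,
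\]
which is negligible as $\Lambda\to\infty$. Proposition~\ref{prop:real}, \eqref{dist} and a diagonal argument give fields $U'_m$ with negligible residual and $\|U'_m-Z\|^2\le2d\|S\|_{L^1}+o(1)$. Applying Step 1 to them yields \eqref{step}.

\medskip\noindent\textbf{Step 3.}
Fix $n$ and start from $(Z^0,S^0)=(Z_n,S_n)$. By \eqref{step} we can choose Reynolds pairs inductively so that, with probability at least $1-2^{-q-1}/n$,
\[
\sup_t\|S^{q+1}\|_{L^1}\le\frac{4^{-q}}n,\qquad\sup_t\|Z^{q+1}-Z^q\|^2\le2d\sup_t\|S^q\|_{L^1}+\frac{4^{-q}}n .
\]
By the Borel--Cantelli lemma, $Z^q$ converges almost surely in $C([0,T];\Ld)$ to a field $u_n$, and $S^q\to0$. Passing to the limit gives $r[u_n]=0$. With probability at least $1-1/n$,
\[
\sup_t\|u_n-Z_n\|^2\le C\big(\sup_t\|S_n\|_{L^1}+1/n\big).\qedhere
\]
\end{proof}

\subsection{Correction of the energy inequality}

Admissibility requires the energy defect to be monotone, so its martingale part must vanish exactly. Energy added to the flow is itself subject to the noise. We therefore add it in a form on which the noise acts linearly, with the same coefficient at every step of the iteration.

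\begin{Proposition}\label{prop:energy}
Let $u^0_n$ be weak solutions. Suppose there are continuous, adapted, nondecreasing processes $D_n$ with $D_n(0)=0$ and
\begin{equation}\label{almost}
\|u^0_n\|^2+D_n=\|u^0_n(0)\|^2+\int_0^\cdot A(u^0_n)\,\D W+\int_0^\cdot\|P\G(u^0_n)\|^2\,\D s+o(1).
\end{equation}
Then there is an admissible sequence of weak solutions $u_n$ with $\|u_n-u^0_n\|=o(1)$.
\end{Proposition}

\begin{proof}
\textbf{Step 1: adding energy.}
Put $a=e_1\cdot(G^\infty(e_1)-G^\infty(-e_1))\in\ell^2$. Fix a continuous adapted real process $K$. For a field $u$, let $\rho[u]$ be the solution of the linear equation
\begin{equation}\label{rho}
\rho-\int_0^\cdot\rho\,a\,\D W=K-\|u\|^2+\int_0^\cdot A(u)\,\D W .
\end{equation}
Let $u$ be a weak solution and let $b\ge0$ be a bounded, continuous, adapted real process. We claim that there are weak solutions $u'_m$ with
\begin{equation}\label{pump}
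\|u'_m-u\|^2=b+o(1),\qquad\rho[u'_m]=\rho[u]-b+o(1),\qquad\|P\G(u'_m)\|^2\ge\|P\G(u)\|^2+o(1).
\end{equation}

For large $\Lambda$ consider the Young process
\[
\mu^\Lambda=(1-b\Lambda^{-2})\,\delta_u+\tfrac12b\Lambda^{-2}\big(\delta_{u+\Lambda e_1}+\delta_{u-\Lambda e_1}\big).
\]
It satisfies $\bu(\mu^\Lambda)=u$, $F(\mu^\Lambda)=u\otimes u+b\,e_1\otimes e_1$ and $\En(\mu^\Lambda)=\|u\|^2+b$. By \eqref{G},
\[
|\G(\mu^\Lambda)-\G(u)|\le Cb/\Lambda,\qquad A(\mu^\Lambda)=A(u)+b\,a+o(1)\quad\text{as }\Lambda\to\infty .
\]
Since $b$ does not depend on $x$, the residual $r[\mu^\Lambda]$ is negligible. We apply Proposition~\ref{prop:real}, pass to a diagonal sequence, and apply Proposition~\ref{prop:exact}. The resulting weak solutions $u'_m$ have the first and third properties in \eqref{pump}, by \eqref{dist} and \eqref{ito}. For $u'_m$, the right-hand side of \eqref{rho} equals
\[
(\rho[u]-b)-\int_0^\cdot(\rho[u]-b)\,a\,\D W+o(1).
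\]
The second property now follows from \eqref{gron}.

\medskip\noindent\textbf{Step 2: the initial gap.}
Fix $\eta\in(0,1)$. For $\delta>0$ we use
\[
K=K_n=\delta+\|u^0_n(0)\|^2+\int_0^\cdot\big(\|P\G(u^0_n)\|^2-1/n\big)\D s-D_n .
\]
By \eqref{almost} and \eqref{gron},
\[
\rho[u^0_n](t)=\delta\exp\big(a\cdot W(t)-|a|^2t/2\big)+o(1).
\]
Choose $\delta$ and then $\gamma\in(0,\eta)$ so small that, for all large $n$,
\begin{equation}\label{gap}
\gamma\le\rho[u^0_n]\le\eta\quad\text{on }[0,T]
\end{equation}
with probability at least $1-\eta$. Fix such an $n$ and put $u^0=u^0_n$.

\medskip\noindent\textbf{Step 3: iteration.}
Given $u^q$, put
\[
b_q=\min\big\{(\rho[u^q]-\gamma4^{-q-1})^+,\ 2\eta\,4^{-q}\big\}.
\]
By \eqref{pump} there is a weak solution $u^{q+1}$ such that, with probability at least $1-\eta2^{-q-1}$, the following hold on $[0,T]$:
\begin{equation}\label{iter}
\begin{gathered}
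\|u^{q+1}-u^q\|^2\le3\eta\,4^{-q},\qquad\big|\rho[u^{q+1}]-\rho[u^q]+b_q\big|\le\tfrac12\gamma4^{-q-1},\\
\|P\G(u^{q+1})\|^2\ge\|P\G(u^q)\|^2-2^{-q-1}/n .
\end{gathered}
\end{equation}
By the Borel--Cantelli lemma, $u^q$ converges almost surely in $C([0,T];\Ld)$ to a weak solution $u$.

Let $\Omega'$ be the event on which \eqref{gap} and all the inequalities \eqref{iter} hold. Then $\p(\Omega')\ge1-2\eta$. On $\Omega'$, induction shows that $b_q=\rho[u^q]-\gamma4^{-q-1}$ and
\[
\big|\rho[u^{q+1}]-\gamma4^{-q-1}\big|\le\tfrac12\gamma4^{-q-1}\qquad\text{for all }q\ge0 .
\]
By \eqref{gron}, $\rho[u^q]\to\rho[u]$. Hence, almost surely on $\Omega'$,
\[
\rho[u]\equiv0,\qquad\sup_t\|u-u^0\|\le C\sqrt\eta,\qquad\|P\G(u)\|^2\ge\|P\G(u^0)\|^2-1/n .
\]
A stochastic integral vanishes almost surely on an event where its integrand vanishes identically. So \eqref{rho} gives $\|u\|^2-\int_0^\cdot A(u)\,\D W=K_n$ on $\Omega'$.

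Define a continuous adapted process $D$ by \eqref{adm} on all of $[0,T]$. On $\Omega'$ it equals
\[
D=D_n+\int_0^\cdot\big(\|P\G(u)\|^2-\|P\G(u^0)\|^2+1/n\big)\D s ,
\]
which is nondecreasing. Thus $u$ is admissible up to the stopping time
\[
\tau=T\wedge\inf\Big\{t:\ D(t)<\max_{s\le t}D(s)\Big\},
\]
and $\tau=T$ on $\Omega'$. It remains to let $\eta\to0$ sufficiently slowly as $n\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:gen}}\label{sec:gen}

Fix a relaxed solution. Let $I=I_-$ if it is strongly dissipative and $I=I_+$ otherwise, and let $D$ be the corresponding process in \eqref{relen}. We apply Section~\ref{sec:ci} to the Wiener process $\tilde W$.

\subsection{Replacing the hidden noise by fast switching}

\begin{Proposition}\label{prop:switch}
There are Young processes $\mu^n$ and continuous nondecreasing processes $D^n$ with $D^n(0)=0$, adapted to $\tilde W$, such that
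\begin{enumerate}[(i)]
\item $\mu^n_0\to\sigma_0$, and $\sup_t\En(\mu^n_t)$ is bounded in probability;
\item $(\tilde W,\bu(\mu^n),\D t\,\delta_{\mu^n_t})\to(W,v,\Pi)$ in law;
\item $r[\mu^n]$ is negligible;
\item $\En(\mu^n)+D^n=\En(\sigma_0)+\int_0^\cdot A(\mu^n)\,\D\tilde W+\int_0^\cdot I(\mu^n)\,\D s+o(1)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We use four parameters. First $\ell$ is chosen small, then $m$ large, then $\beta$ small and finally $\Lambda$ large. A quantity is called \emph{small} if it tends to zero in probability in the corresponding iterated limit. For $t<0$ we put $\sigma^\alpha_t=\sigma_0$ and $D(t)=0$.

\medskip\noindent\textbf{Step 1: mollification in space.}
Let $\sigma^\ell$ be the convolution in $x$ of $\sigma$ with a smooth nonnegative mollifier of width $\ell$. This mollifies $\bu$, $F$ and $\langle\sigma;G\rangle$, and it preserves $\En$. We have
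\begin{equation}\label{Fl}
\|P\Div F(\sigma^\ell)\|\le C_\ell\,\En(\sigma).
\end{equation}
For a $\Y$-valued process $\pi^\alpha_t$, define
\begin{align*}
X[\pi]&=\bu(\sigma_0^\ell)-\int_0^\cdot\!\!\int_0^1P\Div F(\pi)\,\D\alpha\,\D s+\int_0^\cdot\!\!\int_0^1P\G(\pi)\,\W(\D\alpha,\D s),\\
Y[\pi]&=\En(\sigma_0)+\int_0^\cdot\!\!\int_0^1A(\pi)\,\W(\D\alpha,\D s)+\int_0^\cdot\!\!\int_0^1I(\pi)\,\D\alpha\,\D s .
\end{align*}
We use the same notation for processes that are adapted to $\tilde W$ and independent of $\alpha$. The stochastic integrals are then taken against $\tilde W$.

Mollifying the momentum equation gives $v^\ell-X[\sigma^\ell]=P(\Phi^\ell-\Phi)W$, which is small in $C([0,T];L^2)$. As $\ell\to0$, we have $\G(\sigma^\ell)\to\G(\sigma)$ strongly in $L^2$. So $A(\sigma^\ell)$ and $I(\sigma^\ell)$ converge pointwise, with the bound \eqref{growth}, and $\sup_t|Y[\sigma^\ell]-Y[\sigma]|$ is small. Recall that $E+D=Y[\sigma]$ for a.e.\ $t$.

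\medskip\noindent\textbf{Step 2: delayed averages.}
Let $h=T/m$, $t_i=ih$ and $A^j=((j-1)/m,j/m]$ for $1\le j\le m$. For $0\le i\le m$ put
\[
\bar\sigma_i^j=\frac mh\int_{t_i-h}^{t_i}\int_{A^j}(\sigma^\alpha_s)^\ell\,\D\alpha\,\D s,\qquad\bar D_i=\frac1h\int_{t_i-h}^{t_i}D\,\D s .
\]
These variables are measurable at time $t_i$, and $\bar D_i$ is nondecreasing in $i$, with $\bar D_0=0$. By Definition~\ref{def:rel}(a), the quantities $\bar v_i=\bu(\bar\sigma^j_i)$ and $\bar E_i=\En(\bar\sigma_i^j)$ do not depend on $j$. Let $\bar\sigma^\alpha_t=\bar\sigma_i^j$ for $t\in[t_i,t_{i+1})$ and $\alpha\in A^j$.

Delayed averaging converges strongly to the identity on Hilbert-valued $L^2(\Omega\times(0,T)\times(0,1))$. We apply this to the affine functionals $P\Div F$, $\G$, $A$ and $\sigma\mapsto\sigma(f)$, which are square integrable by \eqref{growth} and \eqref{Fl}. As $m\to\infty$, it follows that $\bar\sigma\to\sigma^\ell$ in measure, and by \eqref{I} that $I(\bar\sigma)\to I(\sigma^\ell)$ in $L^1$. Hence $X[\bar\sigma]\to X[\sigma^\ell]$ and $Y[\bar\sigma]\to Y[\sigma^\ell]$, uniformly in probability.

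On the other hand, $\bar v_i$ and $\bar E_i+\bar D_i$ are averages over $[t_i-h,t_i]$ of the continuous processes $v^\ell$ and $Y[\sigma]$. Therefore
\begin{equation}\label{grid}
\max_i\Big(\|\bar v_i-X[\bar\sigma](t_i)\|+\big|\bar E_i+\bar D_i-Y[\bar\sigma](t_i)\big|\Big)\quad\text{is small}.
\end{equation}

\medskip\noindent\textbf{Step 3: transfer to the filtration of $\tilde W$.}
Let $Z_i=((\bar\sigma_i^j)_j,\bar D_i)$. Let $\Delta_i^j$ be the increment over $[t_i,t_{i+1}]$ of $\W$, tested with the indicator of $A^j$ and the basis vectors of $\U$. The coordinates of $\Delta_i=(\Delta_i^j)_j$ are independent centered Gaussians of variance $h/m$. Moreover, $\Delta_i$ is independent of $(Z_0,\dots,Z_i,\Delta_0,\dots,\Delta_{i-1})$.

Divide $[t_i,t_{i+1})$ into $m$ consecutive intervals $J_i^j$ of length $h/m$, and let $\tilde\Delta_i^j$ be the increment of $\tilde W$ over $J_i^j$. Then $\tilde\Delta_i$ has the same law as $\Delta_i$. The midpoint value of the Brownian bridge of $\tilde W_1$ on $J_i^1$ yields a uniform variable $\zeta_i$. It is measurable at time $t_{i+1}$, and it is independent of $\tilde\Delta_i$ jointly with the past before $t_i$.

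Put $\tilde Z_0=Z_0$, which is deterministic. Using $\zeta_i$ and \cite[Lemma 3.22]{Kal}, sample $\tilde Z_{i+1}$ from the conditional law of $Z_{i+1}$ given $(Z_{i'},\Delta_{i'})_{i'\le i}$, evaluated at $(\tilde Z_{i'},\tilde\Delta_{i'})_{i'\le i}$. By induction, $(\tilde Z,\tilde\Delta)$ has the law of $(Z,\Delta)$, and $\tilde Z_i=((\tilde\sigma_i^j)_j,\tilde D_i)$ is measurable at time $t_i$. Define adapted step processes by
\[
\tilde\sigma_t=\tilde\sigma_i^j,\qquad\tilde D(t)=\tilde D_i\qquad\text{for }t\in J_i^j ,
\]
and extend them to $t=T$ by left continuity.

At the times $t_i$, the values of $\tilde W$, $X[\tilde\sigma]$ and $Y[\tilde\sigma]$ are the same functions of $(\tilde Z,\tilde\Delta)$ as those of $W$, $X[\bar\sigma]$ and $Y[\bar\sigma]$ are of $(Z,\Delta)$. For instance, the increments of the two stochastic integrals in $X$ are
\[
\sum_jP\G(\tilde\sigma_i^j)\tilde\Delta_i^j\qquad\text{and}\qquad\sum_jP\G(\bar\sigma_i^j)\Delta_i^j .
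\]
So \eqref{grid} carries over to the new variables.

On each $[t_i,t_{i+1})$ the processes $\bu(\tilde\sigma)$, $\En(\tilde\sigma)$ and $\tilde D$ are constant. The supremum of $\En(\tilde\sigma)$ is stochastically dominated by $\En(\sigma_0)\vee\esssup E$. By \eqref{growth} and \eqref{Fl}, the processes $X[\tilde\sigma]$ and $Y[\tilde\sigma]$ are thus bounded in probability in $C^{1/4}$, uniformly in $m$. We conclude that
\begin{equation}\label{cont}
\sup_t\Big(\|\bu(\tilde\sigma)-X[\tilde\sigma]\|+\big|\En(\tilde\sigma)+\tilde D-Y[\tilde\sigma]\big|\Big)\quad\text{is small}.
\end{equation}

We next check convergence in law. Up to a small error, the triple $(\tilde W,X[\tilde\sigma],\D t\,\delta_{\tilde\sigma_t})$ is a function of $(\tilde Z,\tilde\Delta)$, obtained by interpolating the first two entries linearly between the $t_i$. Evaluate the same function at $(Z,\Delta)$. By Steps 1 and 2, its first two entries converge in probability to $W$ and $v$. For a bounded uniformly continuous function $\Xi$ on $[0,T]\times\Y$, the third entry gives
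\[
\sum_{i,j}\int_{J_i^j}\Xi(t,\bar\sigma_i^j)\,\D t .
\]
This differs by a small amount from $\int_0^T\int_0^1\Xi(t,\bar\sigma^\alpha_t)\,\D\alpha\,\D t$, which converges in probability to $\int\Xi\,\D\Pi$. So the triple converges in law to $(W,v,\Pi)$.

\medskip\noindent\textbf{Step 4: continuity in time.}
Extend $\tilde\sigma$ and $\tilde D$ to $t<0$ by their initial values, and put
\[
\mu_t=\frac1\beta\int_{t-\beta}^t\tilde\sigma_s\,\D s,\qquad D^\beta(t)=\frac1\beta\int_{t-\beta}^t\tilde D\,\D s .
\]
These processes are continuous and adapted, and $D^\beta$ is nondecreasing with $D^\beta(0)=0$. We have $\mu_t=\tilde\sigma_t$ outside a set of times of measure at most $m^2\beta$. Hence $X[\mu]\to X[\tilde\sigma]$ and $Y[\mu]\to Y[\tilde\sigma]$ as $\beta\to0$, uniformly in probability. Since $\bu$ and $\En$ are linear, and $X[\tilde\sigma]$, $Y[\tilde\sigma]$ are continuous, \eqref{cont} and the convergence in law persist for $(\mu,D^\beta)$.

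\medskip\noindent\textbf{Step 5: removal of concentrations.}
The process $\mu$ is a convex combination of the finitely many $\tilde\sigma_i^j$, with continuous deterministic weights. Because of the mollification, each $\tilde\sigma_i^j$ has an oscillation part $\nu_x$ and a concentration part $\kappa_x\,\D x$, with $\langle\nu_x;|\xi|^2\rangle+\kappa_x(\mathbb S^{d-1})$ bounded in $x$. Replace it by the probability measures
\[
\frac{\nu_x+\Lambda^{-2}\kappa_x^\Lambda}{1+\Lambda^{-2}\kappa_x(\mathbb S^{d-1})},
\]
where $\kappa_x^\Lambda$ is the image of $\kappa_x$ under $\xi\mapsto\Lambda\xi$. This turns $\mu$ into a Young process. As $\Lambda\to\infty$, dominated convergence shows that it converges to $\mu$ in $\Y$, that $\bu$ and $\G$ converge in $L^2$, and that $F$ converges in $L^1$, all uniformly in time. So the residual changes by a negligible amount, and $\En$, $A$ and $I$ change by $o(1)$. A diagonal choice of $(\ell,m,\beta,\Lambda)$ gives (i)--(iv).
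\end{proof}

\subsection{Conclusion}

Apply Proposition~\ref{prop:real} to each $\mu^n$. We can choose fields $U_n$ such that $r[U_n]$ is negligible and
\[
\dist_\Y(\delta_{U_n},\mu^n)+\|U_n-\bu(\mu^n)\|_{H^{-1}}+\big|\|U_n\|^2-\En(\mu^n)\big|+|A(U_n)-A(\mu^n)|=o(1).
\]
In the two cases of part (ii) of the theorem, \eqref{ito} allows us to require also that
\[
\|P\G(U_n)\|^2\ge I(\mu^n)+o(1).
\]
Proposition~\ref{prop:exact} gives weak solutions $u^0_n$ with $\|u^0_n-U_n\|=o(1)$. The energies are bounded in probability, so the last two displays hold for $u^0_n$ as well. By Proposition~\ref{prop:switch}(i) and (ii), the sequence $(u^0_n)$ generates the given relaxed solution. This proves part (i).

For part (ii), put
\[
D_n=D^n+\int_0^\cdot\big(\|P\G(u^0_n)\|^2-I(\mu^n)\big)^+\D s .
\]
The negative part of $\|P\G(u^0_n)\|^2-I(\mu^n)$ is $o(1)$, and $\|u^0_n(0)\|^2\to\En(\sigma_0)$. So Proposition~\ref{prop:switch}(iv) implies \eqref{almost}. Proposition~\ref{prop:energy} yields an admissible sequence with $\|u_n-u^0_n\|=o(1)$, and this sequence generates the same relaxed solution. \qed

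\section{Creation of Noise}\label{sec:ex}

\subsection{Proof of Theorem~\ref{thm:ex}}

We build a relaxed solution on a mixing zone around the sheets, in the spirit of \cite{Sz}. On $(0,1)$, choose independent random variables $k(\alpha)\in\Z^2$ with law $(2q_k)$ and $\phi(\alpha)$ uniform on $[0,2\pi]$. Put
\[
h(\alpha,x')=\cos\big(2\pi k(\alpha)\cdot x'+\phi(\alpha)\big),\qquad B(t,x')=\int_0^t\!\!\int_0^1h(\alpha,x')\,\W(\D\alpha,\D s).
\]
Then $B$ has the required covariance. It is independent of $W$, because $\int_0^1h\,\D\alpha=0$.

Let $\Sigma_t=\{x:t_*(x)<t\}$, let $\theta$ be the third component of the field $v$ in the statement, and let $\varsigma=-\sign(\cos2\pi x_2)$. Put
\[
z_+=\big(\tfrac45,\tfrac35\varsigma,0\big),\qquad z_-=\big(\tfrac35,\tfrac45\varsigma,0\big).
\]
Define $\sigma^\alpha_t$, without concentration part, to be $\delta_{u_0(x)}$ outside $\Sigma_t$ and
\[
\sum_\pm\frac{1\pm h(\alpha,x')}4\,\big(\delta_{z_\pm+\theta e_3}+\delta_{-z_\pm+\theta e_3}\big)\qquad\text{in }\Sigma_t .
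\]
For every $\alpha$ we have
\[
\bu(\sigma^\alpha_t)=v(t),\qquad\En(\sigma^\alpha_t)=1+\|\theta(t)\|^2,\qquad P\G(\sigma^\alpha_t)=\G(\sigma^\alpha_t)=h(\alpha,\cdot)\mathbf 1_{\Sigma_t}e_3 .
\]
This gives (a) of Definition~\ref{def:rel}.

Let $\bar F=\int_0^1F(\sigma^\alpha)\,\D\alpha$. Its entries $\bar F_{11}$, $\bar F_{12}$ and $\bar F_{22}$ depend only on $(t,x_2)$, with $\bar F_{12}=c\,\varsigma\mathbf 1_{\Sigma_t}$. Also $\bar F_{13}=\bar F_{23}=0$, and $\bar F_{33}$ does not depend on $x_3$. Hence $P\Div\bar F=\partial_2\bar F_{12}\,e_1$. Near $x_2=0$,
\[
\partial_tv_1=-c\,\delta_{x_2=ct}+c\,\delta_{x_2=-ct}=-\partial_2\bar F_{12},
\]
and both sides change sign near $x_2=1/2$. The third component satisfies
\[
\theta(t)=\int_0^t\!\!\int_0^1h(\alpha,\cdot)\mathbf 1_{\Sigma_s}\,\W(\D\alpha,\D s).
\]
This proves (b).

Finally, $A(\sigma^\alpha_t)=2(\theta(t),h(\alpha,\cdot)\mathbf 1_{\Sigma_t})$. So It\^o's formula for $\|\theta\|^2$ is exactly \eqref{relen}, with $I_-$ in place of $I_+$ and $D=0$. The relaxed solution is therefore strongly dissipative, and Theorem~\ref{thm:gen} completes the proof. \qed

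\subsection{Two further examples}

\begin{Remark}[The cross variation condition is not sufficient]\label{rem:CK}
Take $\G=0$, $c=1/4$ and $T=1$, so that $|\Sigma_t|=t$. Let $B$ be a real Brownian motion independent of $W$, and put $\theta=\frac12\int_0^t\mathbf 1_{\Sigma_s}\,\D B$ and $z=(\frac12,\frac12\varsigma,0)$. Let $\V$ equal $\frac12(\delta_{z+\theta e_3}+\delta_{-z+\theta e_3})$ in $\Sigma_t$ and $\delta_{u_0}$ elsewhere.

As above, the momentum equation holds with the martingale $\theta e_3$, whose cross variation with every process driven by $W$ vanishes. The energy $1-t/2+\|\theta\|^2$ has the negative drift $-\frac12+\frac t4$. So $\V$ is a dissipative measure-valued martingale solution in the sense of \cite{CK}. It is not a limit of weak solutions with energies bounded in probability, since for $\G=0$ any such limit is Lipschitz in time with values in $H^{-s_0}$.
\end{Remark}

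\begin{Remark}[Hidden noise from smooth solutions]
If the data are allowed to oscillate, hidden noise appears without convex integration. Let $G(u)=g(u_1)g(u_3)e_3$, where now $g\in C_c^\infty(\R)$ and $g(s)=s$ for $|s|\le1$. Let $V$ be a smooth radial vortex on $\T^2$, supported in $\{|y|<1/2\}$, with $V(y)=(-y_2,y_1)$ for $|y|\le1/4$. Let $\theta_0\in C_c^\infty(\{|y|<1/4\})$ satisfy $\int g(\theta_0)\,y\,\D y\ne0$.

The Euler system has a spatially smooth solution $u_n=(V(nx'),\theta_n)$ with $\theta_n(0)=\theta_0(nx')$. Outside the rotating cores $\theta_n=0$. Along the particle that starts at $nx'=y$ in a core, the value $\vartheta_n(t,y)$ of $\theta_n$ solves
\[
\D\vartheta_n=-g(\vartheta_n)\,y\cdot\D B_n,\qquad B_n=\int_0^\cdot(\sin ns,\cos ns)\,\D W .
\]
The Gaussian process $(W,\sqrt2B_n)$ converges in law to a standard Brownian motion $(W,B)$ in $\R^3$. We apply the stability theorem for stochastic differential equations \cite{KP} to finitely many $y$, and use that $\vartheta_n$ is Lipschitz in $y$ in mean square, uniformly in $n$. It follows that the vertical momentum $\int\theta_n\,\D x$ converges in law, jointly with $W$, to $\int\vartheta\,\D y$, where
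\[
\D\vartheta=-2^{-1/2}g(\vartheta)\,y\cdot\D B,\qquad\vartheta(0)=\theta_0 .
\]
This limit is a nonconstant martingale independent of $W$.
\end{Remark}

\end{document}
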